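\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal H}
\newcommand{\Hp}{\dot H^{1/2}}
\newcommand{\Hm}{\dot H^{-1/2}}
\newcommand{\grad}{\nabla_{x,y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Global weak solutions for breaking water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study irrotational gravity waves whose slope is not allowed to exceed a threshold $\kappa<\sqrt3$. For all initial data of finite energy with slope below $\kappa$ we construct a global weak solution. It satisfies the energy inequality, and it solves the full water wave equations wherever the slope stays below the threshold. The result holds for periodic waves in any dimension, in infinite or sufficiently large depth, and for two dimensional deep water waves on the line.
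\end{abstract}

\maketitle

\section{Introduction}

The goal of this article is to construct gravity water waves which exist for all time, starting from data of arbitrary energy and with no further regularity than a bound on the slope. The Morawetz inequality of Alazard, Ifrim and Tataru \cite{AIT} describes a wave over arbitrarily long times, on the assumption that it is smooth and remains small in a scale invariant norm. As these authors point out, not even weak solutions were known to exist at the level of the energy and of the scale invariant norms.

\smallbreak

For large data one has to decide what happens to steep waves, since a graph can overturn in finite time \cite{CCFGL}. We fix a maximal slope $\kappa$, and we let a surface pressure act at the points where this slope is reached. In two space dimensions, with the notations recalled below, the system is
\begin{equation}\label{model}
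\left\{
\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi+g\eta+N(\eta)\psi=\partial_t\partial_x\Sigma,\\
&|\eta_x|\le\kappa,\qquad \Sigma\,\eta_x=\kappa|\Sigma| .
\end{aligned}
\right.
\end{equation}
The multiplier $\Sigma$ vanishes where $|\eta_x|<\kappa$. There we have the water wave equations themselves, with no viscosity, surface tension or other regularization. Our main result is that \eqref{model} and its higher dimensional version have global weak solutions for every $\kappa<\sqrt3$, that is, for any limiting inclination below $60^\circ$.

\smallbreak

The nonlinear term $N(\eta)\psi$ is quadratic in the velocity and has the same strength as the kinetic energy. As for the Euler equations in a fixed domain, a weak limit of approximate solutions could therefore carry a Reynolds stress. We prove that this does not happen. The argument has three ingredients: $i)$ a virial inequality whose multiplier is the difference between the surface and its average over the near future; $ii)$ a bound for the energy of a harmonic function in a thin layer below a Lipschitz graph; $iii)$ an iteration over time scales, which gives a small gain of regularity above the energy space.

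\subsection{Weak solutions and wave breaking}
Computations with potential flow models are routinely continued through breaking by adding a dissipative term on the steep parts of the surface. Guignard and Grilli \cite{GG} use a surface pressure triggered by a maximal slope; see also \cite{PYSB}. The multilayer model of \cite{WPD} limits the inclination to $30^\circ$. We are not aware of a global existence theorem for the water wave equations with any law of this type.

The law in \eqref{model} is not one of those just cited. It requires that the time integral of the pressure, rather than the pressure, be normal to the constraint. Conditions of this form describe gluey contacts in granular flows, see Maury \cite{Maury} and Perrin--Westdickenberg \cite{PW}. Here it arises as the limit of a surface viscosity which vanishes for slopes below $\kappa$ and becomes infinite just above $\kappa$.

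The closest existence result is due to Alazard, Kukavica and Tuffaha \cite{AKT}, who construct global weak solutions for a two dimensional potential flow below an elastic plate. In their problem the energy controls the $H^2$ norm of the surface. For gravity waves it controls only the $L^2$ norm.

\subsection{The water wave equations}
Except in Theorem~\ref{t:line} and Section~\ref{s:line}, the horizontal variable belongs to $\T^d=\R^d/\mathbb Z^d$, $d\ge1$. The depth is $h\in(0,\infty]$, the gravity is $g>0$, and the fluid occupies
\[
\Omega_\eta=\{(x,y):\ -h<y<\eta(t,x)\}.
\]
The velocity is $u=\grad\phi$, where $\phi$ is harmonic and $\phi_y=0$ on the bottom. We write $\nabla$ for the gradient in $x$, and we set
\begin{gather*}
\psi=\phi|_{y=\eta},\qquad G(\eta)\psi=(\phi_y-\nabla\eta\cdot\nabla\phi)|_{y=\eta},\\
N(\eta)\psi=\Big(\frac12|\nabla\phi|^2-\frac12\phi_y^2+\phi_y\nabla\eta\cdot\nabla\phi\Big)\Big|_{y=\eta}.
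\end{gather*}
If $P$ is the pressure on the free surface, the Euler equations reduce to
\begin{equation}\label{ww}
\partial_t\eta=G(\eta)\psi,\qquad \partial_t\psi+g\eta+N(\eta)\psi+P=0 .
\end{equation}
The water wave equations are the case $P=0$. A pressure which depends only on $t$ can be absorbed in $\psi$.

\subsection{Symmetries and conservation laws}
Smooth solutions with $P=0$ conserve the mean of $\eta$, which we take to be zero, and the energy
\[
\E=\frac g2\int\eta^2\,dx+\frac12\iint_{\Omega_\eta}|u|^2\,dydx .
\]
In infinite depth the equations have a scaling symmetry, for which the energy is supercritical and $\|\nabla\eta\|_{L^\infty}$ is invariant. Our starting point is the virial identity of Alazard and Zuily \cite{AZ}, which for $h=\infty$ reads
\begin{equation}\label{AZ}
\frac{d}{dt}\int\eta\psi\,dx=\iint_{\Omega_\eta}\Big(\frac12|\nabla\phi|^2+\frac32\phi_y^2\Big)\,dydx-g\int\eta^2\,dx .
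\end{equation}

\subsection{The Cauchy problem}
Local well-posedness for large data in Sobolev spaces goes back to Wu \cite{Wu}, and is known only at some distance above scaling \cite{ABZ,AiIT}. On $\R^d$, small and localized data give global solutions \cite{GMS,Wu3,IP,AD}. For $d\ge2$, Ifrim, Pineau and Tataru \cite{IPT} have recently removed the localization. They assume smallness in a critical Besov space and, when $d=2$, an additional $1/12$ derivative. On the torus, the results for general small data give long but finite lifespans, see \cite{BFP}. None of these results applies to data which have only finite energy and bounded slope.

\subsection{Function spaces}
We denote by $\Hp$ the Sobolev space on $\T^d$ modulo constants, and by $\Hm$ its dual, which consists of distributions with mean zero. A surface $\eta$ is \emph{admissible} if it has mean zero, $|\nabla\eta|\le2$ and $|\eta|\le h/3$. Then $G(\eta)\colon\Hp\to\Hm$ is an isomorphism. For $0<\kappa<\sqrt3$ we set
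\[
\K=\Big\{\eta\in W^{1,\infty}(\T^d):\ \int\eta\,dx=0,\ |\nabla\eta|\le\kappa\Big\}.
\]

Let $e$ be the vertical unit vector, and let
\[
Q(u,w)=\frac12\big((u\cdot w)\,e-(u\cdot e)\,w-(w\cdot e)\,u\big).
\]
If $u$ and $w$ are gradients of harmonic functions, then $Q(u,w)$ is divergence free. For smooth solutions, the flux of $Q(u,u)$ through the surface is $N(\eta)\psi\,dx$. As in \cite[Appendix A]{AIT} and \cite{AKT}, this leads to a weak form of the nonlinearity. For Lipschitz $\zeta$ we define
\begin{equation}\label{weakN}
\la N(\eta)\psi,\zeta\ra=\iint_{\Omega_\eta}Q(u,u)\cdot\grad X\,dydx,
\end{equation}
where $X$ is any Lipschitz function which equals $\zeta$ on the surface and, if $h<\infty$, vanishes on the bottom. By Lemma~\ref{l:N} the choice of $X$ does not matter.

A \emph{path} is a Lipschitz map $\eta\colon[0,T]\to\Hm$ such that each $\eta(t)$ is admissible and belongs to $\K$. To a path we associate $\psi=G(\eta)^{-1}\partial_t\eta\in L^\infty(0,T;\Hp)$, so the first equation in \eqref{ww} always holds. Given $\psi_0\in\Hp$, the \emph{pressure impulse} is
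\begin{equation}\label{impulse}
\Lambda(t)=\psi_0-\psi(t)-\int_0^t\big(g\eta+N(\eta)\psi\big)\,ds .
\end{equation}
It acts on Lipschitz functions with mean zero. Formally $\partial_t\Lambda=P$.

\begin{definition}
A \emph{$\kappa$-solution} with data $(\eta_0,\psi_0)$ is a path with $\eta(0)=\eta_0$ such that, for almost every $t$,
\begin{equation}\label{VI}
\la\Lambda(t),\tilde\eta-\eta(t)\ra\le0\qquad\text{for all }\tilde\eta\in\K .
\end{equation}
It is \emph{exact} if $\Lambda=0$. It is \emph{dissipative} if its energy agrees almost everywhere with a nonincreasing function, bounded by the energy $\E_0$ of the data.
\end{definition}

Thus exact solutions are weak solutions of the water wave equations. For any $\kappa$-solution, \eqref{VI} gives $\Lambda(t)=0$ at almost every time at which $\|\nabla\eta(t)\|_{L^\infty}<\kappa$. There is also a local statement. Suppose that $|\nabla\eta|\le\kappa'<\kappa$ on an open set $I\times O$. We may then take $\tilde\eta=\eta(t)\pm\zeta$ for every $\zeta\in C_c^\infty(O)$ with mean zero and small gradient. Hence $\Lambda$ depends only on $t$ in $I\times O$, and \emph{the water wave equations hold there in the sense of distributions}.

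\subsection{Main results}
Unless otherwise stated, constants depend only on $d$, $\kappa$ and a lower bound for $h$. We begin with periodic waves.

\begin{theorem}[Global weak solutions]\label{t:main}
Let $d\ge1$ and $0<\kappa<\sqrt3$. Let $\eta_0\in\K$ be admissible and let $\psi_0\in\Hp$. If $h<\infty$, assume that
\begin{equation}\label{depth}
h\ge C_d\min\big\{1,(\E_0/g)^{1/(d+2)}\big\},
\end{equation}
where $C_d$ depends only on $d$. Then there is a dissipative $\kappa$-solution on $[0,\infty)$ with data $(\eta_0,\psi_0)$.

Every such solution satisfies, for almost every $t>0$,
\begin{equation}\label{saturation}
\E(t)\le C\,(g+t^{-2}),
\end{equation}
with $C$ independent of the data. If $\|\nabla\eta_0\|_{L^\infty}<\kappa$, then $\psi(t)\to\psi_0$ in $\Hp$ as $t\to0$ outside a null set.
\end{theorem}

The second result concerns waves of finite energy on the line, which is the setting of \cite{AIT}.

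\begin{theorem}[Waves on the line]\label{t:line}
Let $h=\infty$ and $\kappa<\sqrt3$. Let $\eta_0\in L^2(\R)$ satisfy $\|\partial_x\eta_0\|_{L^\infty}<\kappa$. Let $\phi_0$ be harmonic in $\Omega_{\eta_0}$, with $\grad\phi_0\in L^2$ and trace $\psi_0$. Then there are a continuous function $\eta$ on $[0,\infty)\times\R$ with $\eta(0)=\eta_0$ and $|\eta_x|\le\kappa$, a potential $\phi$, and a function $\Sigma$ with $\|\Sigma(t)\|_{L^1}=O(t)$, which solve \eqref{model} in the following sense. For almost every $t>0$ we have $\E(t)\le\E_0$ and
\begin{gather}
\iint_{\Omega_\eta}\grad\phi\cdot\grad\varphi\,dydx=\la\partial_t\eta,\varphi|_{y=\eta}\ra\qquad\text{for all }\varphi\in C_c^\infty(\R^2),\label{line1}\\
\psi(t)-\psi_0+\int_0^t(g\eta+\partial_xB)\,ds=\partial_x\Sigma(t),\qquad B=\int_{-\infty}^\eta\phi_x\phi_y\,dy,\label{line2}\\
\Sigma\,\eta_x=\kappa|\Sigma|\quad\text{almost everywhere.}\label{line3}
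\end{gather}
\end{theorem}

Both theorems rest on the compactness of the kinetic energy, which on the torus takes a quantitative form.

\begin{theorem}[Compactness]\label{t:compact}
Let $\kappa<\sqrt3$. Consider the $\kappa$-solutions on $[0,T]$ such that $\E_0\le E$ and $\E\le E$.

a) There are $\gamma>0$, and a constant $C$ which also depends on $g$, $E$ and $T$, such that
\begin{equation}\label{gain}
\int_0^T\!\!\int_{\T^d}\int_{\eta-s}^{\eta}|u|^2\,dydxdt\le C|\log s|^{-\gamma},\qquad 0<s\le\tfrac13\min\{1,h\}.
\end{equation}

b) Every sequence of such solutions has a subsequence along which $\eta$ converges uniformly, $\psi$ converges in $L^2(0,T;\Hp)$, and $\mathbf 1_{\Omega_\eta}u$ converges in $L^2$. The limit is a $\kappa$-solution, whose data are the weak limits of the data. It is exact if all the terms of the sequence are exact.
\end{theorem}

Some comments on the scope of these results are in order.

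\begin{remark}\label{r:classical}
Under \eqref{depth}, any classical solution on $[0,T_*)$ with $|\nabla\eta|\le\kappa$ extends to a global dissipative $\kappa$-solution. This remains true if its curvature or its velocity blows up at $T_*$.
\end{remark}

\begin{remark}
The dissipation is real. By \eqref{saturation}, a periodic wave with $\E_0\gg g$ loses half of its energy within a time $O(\E_0^{-1/2})$.
\end{remark}

\begin{remark}
The angle $60^\circ$ is twice the inclination at the crest of the highest Stokes wave. It comes from the condition $\sqrt{1+\kappa^2}<2$ in Lemma~\ref{l:N}. We do not know whether it is optimal.
\end{remark}

\begin{remark}
For classical solutions in deep water, information of the same kind as \eqref{gain} is contained in a weighted trace estimate of \cite{AZ}, which needs no bound on the slope. The point of Theorem~\ref{t:compact} is that it applies to weak solutions, and in the presence of breaking.
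\end{remark}

\begin{remark}
We do not prove that our solutions are exact on some initial time interval. For rough data the constraint may act at once, so the question raised in \cite{AIT} is answered here for the constrained problem only. We also do not prove uniqueness, weak-strong uniqueness, or conservation of horizontal momentum. For this last reason we make no claim that the Morawetz inequality persists through breaking.
\end{remark}

Testing a momentum equation with a displacement in order to obtain strong convergence is a familiar idea in viscous problems \cite{Lions,FD}. In the present inviscid setting there are two difficulties:
\begin{itemize}
\item \textbf{Concentration at the surface.} The nonlinear term in the virial inequality is as large as the main term. It has to be absorbed with an explicit constant.
\item \textbf{Oscillations in time.} We have no bound on the pressure $\partial_t\Lambda$, and hence none on $\partial_t\psi$. The multiplier has to be chosen so that the pressure contributes with a sign.
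\end{itemize}

\subsection{Plan of the paper}
Section~\ref{s:harmonic} contains the estimates at fixed time. The virial inequality is proved in Section~\ref{s:virial}, and Theorem~\ref{t:compact} is deduced from it in Section~\ref{s:compact}. In Section~\ref{s:global} we construct the periodic solutions. In the last section we localize the virial inequality and pass to the line.

\section{Harmonic functions in Lipschitz domains}\label{s:harmonic}

\subsection{The Neumann problem}
Let $\eta$ be admissible. The map $(x,z)\mapsto(x,z+(1+z/h)\eta(x))$ is bi-Lipschitz from the flat domain onto $\Omega_\eta$, with uniform bounds. Hence the trace on the surface maps $\dot H^1(\Omega_\eta)$ boundedly onto $\Hp$, with a uniformly bounded right inverse. Moreover, the restrictions of functions in $C_c^\infty(\T^d\times\R)$ are dense in $\dot H^1(\Omega_\eta)$, modulo constants.

For $f\in\Hm$, let $\phi$ be the maximizer in
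\begin{equation}\label{dual}
\|f\|_\eta^2:=\max_{\varphi\in\dot H^1(\Omega_\eta)}\Big(2\la f,\varphi|_{y=\eta}\ra-\iint_{\Omega_\eta}|\grad\varphi|^2\Big),
\end{equation}
and set $U_\eta f=\grad\phi$, extended by zero outside $\Omega_\eta$. Then
\begin{equation}\label{neumann}
\iint U_\eta f\cdot\grad\varphi=\la f,\varphi|_{y=\eta}\ra\qquad\text{for all }\varphi\in\dot H^1(\Omega_\eta).
\end{equation}
The function $\phi$ is harmonic and its trace is $G(\eta)^{-1}f$. The norm $\|\cdot\|_\eta$ is uniformly equivalent to the norm of $\Hm$, and it comes from the inner product
\[
\la f,f'\ra_\eta=\iint U_\eta f\cdot U_\eta f'=\la G(\eta)^{-1}f,f'\ra .
\]

We will also use that a function $\zeta$ with mean zero and $|\nabla\zeta|\le4$ satisfies
\begin{equation}\label{interp}
\|\zeta\|_{L^\infty}\lesssim\|\zeta\|_{\Hm}^\alpha,\qquad\alpha=\frac2{d+3}.
\end{equation}
Indeed $\|\zeta\|_{L^\infty}\lesssim1$, and mollification at a scale $r\le1$ gives $\|\zeta\|_{L^\infty}\lesssim r+r^{-(d+1)/2}\|\zeta\|_{\Hm}$. It remains to optimize in $r$.

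\subsection{The nonlinear term}
With $X$ as in \eqref{weakN}, we set
\[
\la N_\eta(f,f'),\zeta\ra=\iint Q(U_\eta f,U_\eta f')\cdot\grad X .
\]
This is symmetric and bilinear in $(f,f')$, and $N(\eta)\psi=N_\eta(f,f)$ for $f=G(\eta)\psi$.

\begin{lemma}\label{l:N}
a) This expression does not depend on the choice of $X$.

b) The inner product $\la\cdot,\cdot\ra_\eta$ depends smoothly on $\eta\in W^{1,\infty}$, and
\begin{equation}\label{shape}
\frac d{ds}\la f,f'\ra_{\eta+s\zeta}\Big|_{s=0}=-2\la N_\eta(f,f'),\zeta\ra .
\end{equation}

c) If $\eta$ and $\tilde\eta$ are admissible and $|\nabla\tilde\eta|\le\kappa<\sqrt3$, then
\begin{equation}\label{rellich}
\la N_\eta(f,f),\eta-\tilde\eta\ra\le(1-c_\kappa)\|f\|_\eta^2,\qquad c_\kappa=1-\tfrac12\sqrt{1+\kappa^2}>0 .
\end{equation}
\end{lemma}

\begin{proof}
a) The field $Q=Q(U_\eta f,U_\eta f')$ is integrable and divergence free in $\Omega_\eta$. Let $X$ be Lipschitz and vanish on $\partial\Omega_\eta$. Take $\chi_0\in C_c^\infty(\R)$ equal to $1$ near $0$. The functions
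\[
X_j=\chi_0(y/j)\operatorname{sgn}(X)\,(|X|-1/j)_+
\]
have compact support in $\Omega_\eta$. Their gradients are uniformly bounded and tend to $\grad X$ almost everywhere. Hence $\iint Q\cdot\grad X=\lim\iint Q\cdot\grad X_j=0$.

b) After flattening the domain, the coefficients of the Dirichlet integral depend smoothly in $L^\infty$ on $\eta\in W^{1,\infty}$. This gives the smoothness. For small $s$, the map $(x,y)\mapsto(x,y+sX)$ sends $\Omega_\eta$ onto $\Omega_{\eta+s\zeta}$ and preserves traces as functions of $x$. It transforms the Dirichlet integral on $\Omega_{\eta+s\zeta}$ into
\[
\iint_{\Omega_\eta}|\grad\varphi|^2+s\big(|\grad\varphi|^2X_y-2\varphi_y\grad\varphi\cdot\grad X\big)+O(s^2)|\grad\varphi|^2 .
\]
The coefficient of $s$ is $2Q(\grad\varphi,\grad\varphi)\cdot\grad X$. Differentiating \eqref{dual} gives \eqref{shape} for $f=f'$, and polarization gives the general case.

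c) We have $|Q(u,u)|=\frac12|u|^2$. So it suffices to extend $\eta-\tilde\eta$ by a function $X$ with $|\grad X|\le\sqrt{1+\kappa^2}$. If $h=\infty$ we take $X=y-\tilde\eta(x)$. If $h<\infty$ we take
\[
X=\max\{y-\tilde\eta(x),\,-y-h\},
\]
which has the right boundary values because $|\eta|,|\tilde\eta|\le h/3$.
\end{proof}

One may always take $X=\zeta(x)\theta(y)$, where $\theta$ is a fixed Lipschitz function with $\theta=1$ for $y\ge-h/3$ and $\theta(-h)=0$ (and $\theta\equiv1$ if $h=\infty$). Integrating in $y$, we obtain
\begin{equation}\label{L1}
\la N_\eta(f,f),\zeta\ra=\int(a\,\zeta+b\cdot\nabla\zeta)\,dx,\qquad\|a\|_{L^1}+\|b\|_{L^1}\lesssim\|f\|_{\Hm}^2 .
\end{equation}
We write $\zeta_n\rightharpoonup^*\zeta$ if $\zeta_n\to\zeta$ uniformly and the gradients are uniformly bounded. The expression \eqref{L1} is continuous for this convergence.

\subsection{The energy in a thin layer}
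The next lemma shows that a velocity whose normal flux is in $L^2$ interacts weakly with small displacements of the surface, even if these have slopes of order one.

\begin{lemma}\label{l:layer}
Let $\eta,\tilde\eta$ be admissible, let $f\in L^2$ have mean zero, and let $f'\in\Hm$. Then
\begin{equation}\label{layer}
\iint_{\eta-s<y<\eta}|U_\eta f|^2\lesssim s\|f\|_{L^2}^2,\qquad0<s\le h/3 .
\end{equation}
Moreover, if $\zeta$ is the difference of any two admissible surfaces,
\begin{align}
|\la N_\eta(f,f'),\zeta\ra|&\lesssim\|\zeta\|_{L^\infty}^{1/2}\|f\|_{L^2}\|f'\|_{\Hm},\label{smallN}\\
|\la f,f'\ra_\eta-\la f,f'\ra_{\tilde\eta}|&\lesssim\|\eta-\tilde\eta\|_{L^\infty}^{1/2}\|f\|_{L^2}\|f'\|_{\Hm}.\label{smallG}
\end{align}
\end{lemma}

\begin{proof}
Let $m$ be the left side of \eqref{layer} and let $\phi$ be the maximizer in \eqref{dual}. We compare $\phi$ with
\[
\phi_s(x,y)=\phi\Big(x,\,y-s\,\frac{y+h}{\eta(x)+h}\Big),
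\]
where the fraction means $1$ if $h=\infty$. By a change of variables, the Dirichlet integral of $\phi_s$ over $\Omega_\eta$ is at most $(1+Cs/h)(\|f\|_\eta^2-m)$. The traces of $\phi$ and $\phi_s$ differ by $\int_{\eta-s}^\eta\phi_y\,dy$, whose $L^2$ norm is at most $(sm)^{1/2}$. The maximality of $\phi$ therefore gives
\[
m\le2(sm)^{1/2}\|f\|_{L^2}+C\,\frac sh\,\|f\|_\eta^2,
\]
which implies \eqref{layer}.

For \eqref{smallN} we take $s=\frac12\|\zeta\|_{L^\infty}$ and $X=\zeta(x)\big(1-(\eta(x)-y)/s\big)_+$. Its gradient is $O(1)$ and is supported in the layer of thickness $s$. We conclude by \eqref{layer} and the Cauchy--Schwarz inequality. Finally, \eqref{smallG} follows from \eqref{shape} and \eqref{smallN} by integration along the segment from $\eta$ to $\tilde\eta$.
\end{proof}

\begin{lemma}\label{l:cont}
Let $\eta_n\to\eta$ uniformly, with $\eta_n$ admissible, and let $f_n\to f$ in $\Hm$. Then
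\[
G(\eta_n)^{-1}f_n\to G(\eta)^{-1}f\ \text{ in }\Hp,\qquad U_{\eta_n}f_n\to U_\eta f\ \text{ in }L^2 .
\]
If in addition $\zeta_n\rightharpoonup^*\zeta$, then $\la N_{\eta_n}(f_n,f_n),\zeta_n\ra\to\la N_\eta(f,f),\zeta\ra$.
\end{lemma}

\begin{proof}
The operators are uniformly bounded, so for the first two claims we may assume that $f_n=f\in L^2$. The first one then follows from \eqref{smallG}. For $\varphi\in C_c^\infty(\T^d\times\R)$, \eqref{neumann} gives
\[
\|U_{\eta_n}f-\grad\varphi\|_{L^2(\Omega_{\eta_n})}^2=\|f\|_{\eta_n}^2-2\int f\,\varphi(x,\eta_n)\,dx+\|\grad\varphi\|_{L^2(\Omega_{\eta_n})}^2 .
\]
This tends to $\|U_\eta f-\grad\varphi\|_{L^2(\Omega_\eta)}^2$, which is as small as we wish for a suitable $\varphi$. The second claim follows. It implies that the fields $Q$ converge in $L^1$, and we obtain the last claim by taking $X_n=\zeta_n(x)\theta(y)$.
\end{proof}

\section{A virial inequality}\label{s:virial}

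From now on $v=\partial_t\eta$. In order to treat solutions and their approximations together, we use only the following consequence of \eqref{VI}. We call a path, with a given $\psi_0$, \emph{monotone} if there is a continuous function $F$ such that
\begin{equation}\label{mono}
\la\Lambda(t),\eta(s)-\eta(t)\ra\le F(s)-F(t)\qquad\text{for almost every $t$ and all $s$.}
\end{equation}
A $\kappa$-solution is monotone with $F=0$.

When working on an interval $[t_0,t_1]$, we extend $\eta$ and $F$ outside this interval by their values at the endpoints, and we extend $v$ by zero. For $\tau\ne0$ and any function $w$ of time we write
\[
w^\tau(t)=\frac1\tau\int_t^{t+\tau}w(s)\,ds .
\]
By convexity, $\eta^\tau(t)$ is admissible and belongs to $\K$. Also $\partial_t\eta^\tau=v^\tau$.

\begin{proposition}\label{p:virial}
For a monotone path, for almost every $t_0$, all $t_1>t_0$ and all $\tau>0$,
\begin{equation}\label{virial}
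\begin{split}
&\int_{t_0}^{t_1}\la v,v-v^\tau\ra_\eta-\la N_\eta(v,v),\eta-\eta^\tau\ra\,dt\\
&\qquad\qquad\le-\la v,\eta-\eta^\tau\ra_\eta(t_0)+g\int_{t_0}^{t_1}\!\!\int\eta\,(\eta-\eta^\tau)\,dxdt .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $t_0$ be a time at which \eqref{mono} holds. For $\delta>0$ we use the multiplier $\zeta=\eta^{-\delta}-\eta^\tau$, which satisfies
\begin{equation}\label{zetat}
\partial_t\zeta=\frac{\eta(t)-\eta(t-\delta)}\delta+\frac{\eta(t)-\eta(t+\tau)}\tau,\qquad\zeta(t_0)=\eta(t_0)-\eta^\tau(t_0).
\end{equation}
By \eqref{mono},
\[
\la\Lambda,\partial_t\zeta\ra\ge\partial_t(F^{-\delta}-F^\tau),\qquad\la\Lambda,\zeta\ra(t_0)\ge(F^{-\delta}-F^\tau)(t_0).
\]
Since $F^\tau(t_1)=F(t_1)$, it follows that
\begin{equation}\label{sign}
\la\Lambda,\zeta\ra(t_0)+\int_{t_0}^{t_1}\la\Lambda,\partial_t\zeta\ra\,dt\ge F^{-\delta}(t_1)-F(t_1).
\end{equation}
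Write $\Lambda=\Psi-\psi$, where $\Psi(t)=\psi_0-\int_0^t(g\eta+N_\eta(v,v))\,ds$. The function $\partial_t\zeta$ is bounded in $W^{1,\infty}$. So by \eqref{L1} and Fubini's theorem,
\[
\la\Psi,\zeta\ra(t_0)+\int_{t_0}^{t_1}\la\Psi,\partial_t\zeta\ra\,dt=\la\Psi,\zeta\ra(t_1)+\int_{t_0}^{t_1}\la g\eta+N_\eta(v,v),\zeta\ra\,dt .
\]
We insert this in \eqref{sign} and let $\delta\to0$. For each $t$ we have $\zeta(t)\rightharpoonup^*\eta(t)-\eta^\tau(t)$, and this limit vanishes at $t_1$. Moreover $\partial_t\zeta\to v-v^\tau$ in $L^2(t_0,t_1;\Hm)$, and the right side of \eqref{sign} tends to zero. Since $\la\psi,\cdot\ra=\la v,\cdot\ra_\eta$, we obtain \eqref{virial}.
\end{proof}

\section{Compactness of the kinetic energy}\label{s:compact}

In this section $\|\cdot\|$ is the norm of $L^2(0,T;\Hm)$. We divide $[0,T]$ into $2^k$ equal intervals, and we denote by $\Pi_kv$ the function obtained by averaging $v$ over each of them.

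\begin{proposition}\label{p:gain}
Let $\kappa<\sqrt3$. There is $\gamma>0$ such that every monotone path on $[0,T]$ with $\E\le E$ satisfies
\[
\|v-\Pi_kv\|^2\le Ck^{-\gamma},\qquad k\ge1,
\]
where $C$ also depends on $g$, $E$ and $T$, but not on $F$.
\end{proposition}

\begin{proof}
In this proof, $C$ and the implicit constants may depend on $g$, $E$ and $T$. We have $\|v(t)\|_{\Hm}\lesssim1$, so by \eqref{interp}
\begin{equation}\label{holder}
\|\eta(t)-\eta(s)\|_{\Hm}\lesssim|t-s|,\qquad\|\eta(t)-\eta(s)\|_{L^\infty}\lesssim|t-s|^\alpha .
\end{equation}
Fix $k\ge1$ and set
\[
f=\Pi_kv,\qquad w=v-f,\qquad a_k=\|w\|^2 .
\]
The values of $f$ are difference quotients of $\eta$, so $\|f(t)\|_{L^2}\lesssim2^k$. Let $m=2(d+3)$, so that $m\alpha=4$. We introduce two shorter time scales,
\[
\ell=2^{-mk}T,\qquad\tau=2^{-2mk}T,
\]
and we set $\zeta=\eta-\eta^\tau$. By \eqref{holder}, $\|\zeta\|_{\Hm}\lesssim\tau$ and $\|\zeta\|_{L^\infty}\lesssim\tau^\alpha$. Taking $t_1=T$ and letting $t_0\to0$ in \eqref{virial}, we get
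\begin{equation}\label{start}
\int_0^T\la v,\partial_t\zeta\ra_\eta-\la N_\eta(v,v),\zeta\ra\,dt\le C2^{-k}.
\end{equation}

\medskip
\noindent\textbf{Step 1: the nonlinear term.}
We have $N_\eta(v,v)=N_\eta(w,w)+N_\eta(f,v+w)$. We apply \eqref{rellich} to the first term and \eqref{smallN} to the second. Since $\tau^{\alpha/2}2^k\lesssim2^{-k}$, this gives
\begin{equation}\label{step1}
\la N_\eta(v,v),\zeta\ra\le(1-c_\kappa)\|w\|_\eta^2+C2^{-k}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the main term.}
Since $\partial_t\zeta=w-(v^\tau-f)$,
\begin{equation}\label{step2}
\la v,\partial_t\zeta\ra_\eta=\|w\|_\eta^2-\la w,v^\tau-f\ra_\eta+\la f,\partial_t\zeta\ra_\eta .
\end{equation}
To integrate the last term, we divide $[0,T]$ into intervals of length $\ell$. On each of them $f$ is constant, and we freeze the inner product at the left endpoint. By \eqref{smallG} and \eqref{holder}, the total error is $O(\ell^{\alpha/2}2^k)$. The frozen term is a time derivative, and its integral over each interval is $O(\tau)$. Thus
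\[
\Big|\int_0^T\la f,\partial_t\zeta\ra_\eta\,dt\Big|\lesssim\ell^{\alpha/2}2^k+\frac\tau\ell\lesssim2^{-k}.
\]
Together with \eqref{start}, \eqref{step1} and \eqref{step2}, this yields
\[
c_\kappa\int_0^T\|w\|_\eta^2\,dt\le\int_0^T\la w,v^\tau-f\ra_\eta\,dt+C2^{-k}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{band}
a_k\le C_0\|v^\tau-f\|^2+C2^{-k},
\end{equation}
where $C_0\ge1$ does not depend on $g$, $E$ or $T$.

\medskip
\noindent\textbf{Step 3: iteration.}
The right side of \eqref{band} involves only a bounded range of time scales, so we can use the hole filling argument of Widman \cite{Widman}. Let $k'=3mk$, extend all functions by zero for $t>T$, and write
\[
v^\tau-f=(v-\Pi_{k'}v)^\tau+(\Pi_{k'}v-f)^\tau+(f^\tau-f).
\]
The function $v-\Pi_{k'}v$ has mean zero on each interval of the finer partition. Hence the first term has norm $O(2^{-k'}/\tau)=O(2^{-k})$. The third term is bounded in $\Hm$ and vanishes outside a set of times of measure $2^k\tau$, so its norm is also $O(2^{-k})$. For the second term, orthogonality gives
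\[
\|(\Pi_{k'}v-f)^\tau\|^2\le\|\Pi_{k'}v-\Pi_kv\|^2=a_k-a_{k'}.
\]
Therefore $a_k\le2C_0(a_k-a_{k'})+C2^{-k}$, that is,
\[
a_{3mk}\le\vartheta a_k+C2^{-k},\qquad\vartheta=1-\frac1{2C_0}\in\Big[\frac12,1\Big).
\]
Iterating from $k=1$, we find $a_k\lesssim\vartheta^j$ for $k=(3m)^j$. Since $a_k$ is nonincreasing, the proposition follows with $\gamma=|\log\vartheta|/\log(3m)$.
\end{proof}

\begin{corollary}\label{c:limit}
Let $\eta_n$ be monotone paths on $[0,T]$ with uniformly bounded energies, and assume that $\psi_{0,n}\rightharpoonup\psi_0$ weakly in $\Hp$. Then a subsequence converges uniformly to a path $\eta$, with the following properties. For almost every $t$,
\[
\psi_n(t)\to\psi(t)\ \text{ in }\Hp,\qquad U_{\eta_n}v_n(t)\to U_\eta v(t)\ \text{ in }L^2,
\]
and $\la\Lambda_n(t),\zeta_n\ra\to\la\Lambda(t),\zeta\ra$ whenever the $\zeta_n$ have mean zero and $\zeta_n\rightharpoonup^*\zeta$.
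\end{corollary}

\begin{proof}
By \eqref{holder} and the bound on the slope, a subsequence converges uniformly to a path $\eta$. For fixed $k$ the functions $\Pi_kv_n$ are made of difference quotients of $\eta_n$, so they converge uniformly. By Proposition~\ref{p:gain}, $v_n$ is then a Cauchy sequence in $L^2(0,T;\Hm)$, and its limit is $v=\partial_t\eta$. After a further extraction, $v_n(t)\to v(t)$ for almost every $t$. We conclude by Lemma~\ref{l:cont}, using \eqref{L1} and dominated convergence for the integral in \eqref{impulse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
Write $u=U_\eta(v-\Pi_kv)+U_\eta\Pi_kv$. By Proposition~\ref{p:gain} and \eqref{layer}, the left side of \eqref{gain} is at most $C(k^{-\gamma}+s4^k)$. Choosing $4^k\approx s^{-1/2}$ proves a).

For b) we extract a subsequence along which $\psi_{0,n}$ converges weakly, and we apply Corollary~\ref{c:limit}. The convergence in $L^2$ in time follows from the energy bound. The choice $\zeta_n=\tilde\eta-\eta_n(t)$ gives \eqref{VI} in the limit. If $\Lambda_n=0$ for all $n$, then $\Lambda=0$.
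\end{proof}

\section{Global solutions for periodic waves}\label{s:global}

Here we prove Theorem~\ref{t:main}. We may assume that $\E_0>0$. A function with mean zero and $|\nabla\eta|\le2$ satisfies $\|\eta\|_{L^\infty}\le\sqrt d$ and $\|\eta\|_{L^\infty}^{d+2}\le C(d)\|\eta\|_{L^2}^2$. So we can choose $C_d$ in \eqref{depth} in such a way that, for all such $\eta$,
\begin{equation}\label{amplitude}
\frac g2\|\eta\|_{L^2}^2\le2\E_0\quad\Longrightarrow\quad\|\eta\|_{L^\infty}\le\frac h4 .
\end{equation}

\subsection{Approximate solutions}
Let $V_n$ be the space of real trigonometric polynomials with mean zero and degree at most $n$ in each variable. Fix $\kappa'\in(\kappa,\sqrt3)$, and take $n$ so large that $\kappa_n=\kappa+1/n\le\kappa'$. The function
\[
\Phi_n(p)=\frac{(|p|^2-\kappa^2)_+^4}{(\kappa_n^2-|p|^2)^{d+1}},\qquad|p|<\kappa_n,
\]
is convex and of class $C^3$, and it vanishes for $|p|\le\kappa$. We look for $\eta(t)\in V_n$ such that, with $v=\partial_t\eta$ and for all $\zeta\in V_n$,
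\begin{equation}\label{galerkin}
\frac d{dt}\Big(\la v,\zeta\ra_\eta+\int D\Phi_n(\nabla\eta)\cdot\nabla\zeta\,dx\Big)+\la g\eta+N_\eta(v,v),\zeta\ra=0 .
\end{equation}
As initial data we take the Fej\'er means $\eta_{0,n}$ of $\eta_0$ and $v_{0,n}$ of $v_0=G(\eta_0)\psi_0$. Then $\eta_{0,n}\in\K$. By Lemma~\ref{l:cont}, $\psi_{0,n}=G(\eta_{0,n})^{-1}v_{0,n}$ tends to $\psi_0$, and the initial energies tend to $\E_0$. We may assume that they are at most $2\E_0$.

By Lemma~\ref{l:N}b), \eqref{galerkin} is a second order differential equation with locally Lipschitz coefficients, on the open subset of $V_n$ where $\|\nabla\eta\|_{L^\infty}<\kappa_n$ and $\|\eta\|_{L^\infty}<h/3$. Consider its maximal solution. We expand the derivative in \eqref{galerkin} by \eqref{shape} and take $\zeta=v$. Since
\[
\frac d{dt}\,\frac12\|v\|_\eta^2=\la\partial_tv,v\ra_\eta-\la N_\eta(v,v),v\ra,
\]
this gives
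\begin{equation}\label{energy}
\frac{d\E}{dt}=-\int D^2\Phi_n(\nabla\eta)\nabla v\cdot\nabla v\,dx\le0 .
\end{equation}
Hence $v$ is bounded, and $\|\eta\|_{L^\infty}\le h/4$ by \eqref{amplitude}.

Next we integrate \eqref{galerkin} in time. As $D\Phi_n(\nabla\eta_{0,n})=0$, we obtain
\[
\la\Lambda(t),\zeta\ra=\int D\Phi_n(\nabla\eta(t))\cdot\nabla\zeta\,dx,\qquad\zeta\in V_n .
\]
Set $F(t)=\int\Phi_n(\nabla\eta(t))\,dx\ge0$. By convexity,
\begin{equation}\label{VIn}
\la\Lambda(t),\tilde\eta-\eta(t)\ra\le\int\Phi_n(\nabla\tilde\eta)\,dx-F(t)
\end{equation}
for all $\tilde\eta\in V_n$ with $|\nabla\tilde\eta|<\kappa_n$. The choice $\tilde\eta=0$ and \eqref{L1} give $F(t)\le\la\Lambda(t),\eta(t)\ra=O(1+t)$.

On the other hand, suppose that $\|\nabla\eta(t)\|_{L^\infty}=\kappa_n-\epsilon$ with $\epsilon$ small. By Bernstein's inequality, $|\nabla\eta|\ge\kappa_n-2\epsilon$ on a ball of radius $c_n\epsilon$, so $F(t)\ge c_n'/\epsilon$. Thus the slope stays away from $\kappa_n$ on bounded time intervals, and the solution is global. We denote it by $\eta_n$.

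\subsection{The limit}
Taking $\tilde\eta=\eta_n(s)$ in \eqref{VIn}, we see that $\eta_n$ is a monotone path for the slope bound $\kappa'$. We apply Corollary~\ref{c:limit}, with $\kappa'$ in place of $\kappa$, on each interval $[0,T]$. A diagonal argument gives a limit $\eta$ on $[0,\infty)$, with $\eta(0)=\eta_0$ and $\eta(t)\in\K$.

Let $\tilde\eta\in\K$. Its Fej\'er means $\tilde\eta_n$ belong to $\K\cap V_n$, so \eqref{VIn} gives
\[
\la\Lambda_n(t),\tilde\eta_n-\eta_n(t)\ra\le0 .
\]
Since $\tilde\eta_n-\eta_n(t)\rightharpoonup^*\tilde\eta-\eta(t)$, we obtain \eqref{VI}. The energies converge for almost every $t$, so by \eqref{energy} the solution is dissipative. This proves the existence.

\subsection{The universal energy bound}
Consider any dissipative $\kappa$-solution on $[0,\infty)$, and choose $\E$ nonincreasing and right continuous. We let $\tau\to\infty$ in \eqref{virial}. Then $\eta^\tau\to\eta(t_1)$ and $v^\tau\to0$. By \eqref{rellich} and $\|\eta\|_{L^\infty}\le\sqrt d$,
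\[
c_\kappa\int_{t_0}^{t_1}\|v\|_\eta^2\,dt\lesssim\E(t_0)^{1/2}+g(t_1-t_0).
\]
By right continuity this holds for all $t_0$. The potential energy is $O(g)$, so the choice $t_0=t/2$, $t_1=t$ gives
\[
t^2\E(t)\lesssim t\,\E(t/2)^{1/2}+gt^2 .
\]
Hence the finite quantity $M=\sup_{t\le T}t^2\E(t)$ satisfies $M\lesssim M^{1/2}+gT^2$. It follows that $M\lesssim1+gT^2$, which is \eqref{saturation}.

\subsection{The initial data}
Assume that $\|\nabla\eta_0\|_{L^\infty}<\kappa$, and let $\zeta$ be smooth with mean zero. For some $\epsilon>0$ we may take $\tilde\eta=\eta_0\pm\epsilon\zeta$ in \eqref{VI}. By \eqref{holder} and \eqref{L1},
\[
\epsilon|\la\Lambda(t),\zeta\ra|\le\la\Lambda(t),\eta(t)-\eta_0\ra=O(t).
\]
Thus $\psi(t)\rightharpoonup\psi_0$ as $t\to0$ outside a null set. Now
\[
\|v(t)-v_0\|_{\eta(t)}^2=\|v(t)\|_{\eta(t)}^2-2\la\psi(t),v_0\ra+\|v_0\|_{\eta(t)}^2 .
\]
The last two terms together tend to $-\|v_0\|_{\eta_0}^2$, by Lemma~\ref{l:cont}. The upper limit of the first one is at most $\|v_0\|_{\eta_0}^2$, by the energy inequality. So $v(t)\to v_0$ in $\Hm$, and $\psi(t)\to\psi_0$ by Lemma~\ref{l:cont}. This completes the proof of Theorem~\ref{t:main}.

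\medskip

Finally we justify Remark~\ref{r:classical}. As $t\to T_*$, $\eta(t)$ converges uniformly by \eqref{holder}, and $\psi(t)$ converges weakly because $\Lambda=0$. Twice the kinetic energy equals $\sup_f(2\la\psi,f\ra-\|f\|_\eta^2)$, which is lower semicontinuous by Lemma~\ref{l:cont}. So the limit has energy at most $\E_0$. We continue the solution by Theorem~\ref{t:main}, with this limit as data at time $T_*$.

\section{Global solutions on the line}\label{s:line}

In this section $d=1$ and $h=\infty$, and we prove Theorem~\ref{t:line} by letting the period tend to infinity. By scaling, Theorem~\ref{t:main} holds for every period. The equivalence $\|f\|_\eta\approx\|f\|_{\Hm}$ and the bound \eqref{interp} are scale invariant. The constant in Proposition~\ref{p:gain} is not, and we replace that proposition by a local argument. We fix $T$; a diagonal argument then gives a global solution. Constants may depend on $T$, $g$, $\kappa$ and the data.

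\subsection{Periodic approximations}
Choose compactly supported functions $\eta_{0,n}$ with mean zero and slope at most $\kappa_0<\kappa$, which tend to $\eta_0$ in $L^2\cap L^\infty$. For instance, take $\operatorname{sgn}(\eta_0)(|\eta_0|-1/n)_+$ and correct its mean by a low, wide and distant bump.

Extend $\phi_0$ to $\R^2$ by reflection across the surface. Choose smooth functions $\varphi_n$, each constant outside a compact set, such that $\grad\varphi_n\to\grad\phi_0$ in $L^2$ and $\varphi_n\to\phi_0$ in $L^2_{loc}$. Then $\psi_{0,n}=\varphi_n|_{y=\eta_{0,n}}$ tends to $\psi_0$ in $L^2_{loc}$.

We regard $(\eta_{0,n},\psi_{0,n})$ as periodic data, with a sufficiently large period $L_n\to\infty$. By Dirichlet's principle, their energy per period is at most $\E_0+o(1)$. Let $(\eta_n,\psi_n)$ be the solutions given by Theorem~\ref{t:main}. The functions $\eta_n$ are uniformly bounded, and they satisfy \eqref{holder} uniformly, with $\alpha=1/2$.

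\subsection{The multiplier $\Sigma$}
We omit the index $n$ and take norms over one period. Choosing $X=\zeta(x)$ in \eqref{weakN} shows that $N(\eta)\psi=\partial_xB$, with $B$ as in \eqref{line2} and $\|B\|_{L^1}\le\E$. After fixing the additive constant in $\psi(t)$, we can therefore write $\Lambda=-\partial_x\Sigma$ with $\Sigma(t)$ periodic and integrable. This is \eqref{line2}.

We normalize $\Sigma(t)$ so that its smallest median is $0$. Then there is a function $p$ with mean zero such that $|p|\le\kappa$ and $p\Sigma=\kappa|\Sigma|$. Taking $\tilde\eta_x=p$ in \eqref{VI} gives $\int(\kappa|\Sigma|-\Sigma\eta_x)\,dx\le0$, which implies \eqref{line3}. It follows that
\[
(\kappa-\kappa_0)\|\Sigma(t)\|_{L^1}\le\la\Lambda(t),\eta(t)-\eta_0\ra\le Ct,
\]
with $C$ independent of $n$ and $T$.

Now we write
\begin{equation}\label{split}
\Sigma=\int_0^tB\,ds+S,\qquad\partial_xS=\psi-\psi_0+g\int_0^t\eta\,ds .
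\end{equation}
The function $S$ is bounded in $L^1$, which controls its low frequencies. Its derivative is bounded in $\Hp+L^2$, which controls its high frequencies. Hence
\begin{equation}\label{Sbound}
\|S(t)\|_{H^1}+\|\psi(t)-\psi_0\|_{L^2}\lesssim1 .
\end{equation}

\subsection{A local virial inequality}
Let $\chi_0\in C_c^\infty(-2,2)$, with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. For $R\ge1+\sup_n\|\eta_n\|_{L^\infty}$, set $\chi(x,y)=\chi_0(x/R)\chi_0(y/R)$. Its trace on the surface is $\chi_0(x/R)$, which we also denote by $\chi$. We assume that $L_n>4R$.

\begin{lemma}
For $0<\tau\le1$, with $C$ and $C_R$ independent of $n$ and $\tau$, and $C$ independent of $R$,
\begin{equation}\label{local}
\int_0^T\la\chi\psi,v-v^\tau\ra-\la N(\eta)\psi,\chi(\eta-\eta^\tau)\ra\,dt\le\frac CR+C_R\,\tau^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\eta^{-\delta}-\eta^\tau$ on $[0,T]$. By \eqref{zetat} and \eqref{line3}, $\Sigma\,\partial_t\zeta_x\ge0$ pointwise. So
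\[
\int_0^T\la\Lambda,\chi\partial_t\zeta\ra\,dt\ge\int_0^T\!\!\int\Sigma\,\chi_x\,\partial_t\zeta\,dxdt .
\]
We insert \eqref{split} on the right. The contribution of $S$ is $O(1/R)$ by \eqref{Sbound}, because $\partial_t\zeta$ is uniformly bounded in $\Hm$. The contribution of $\int_0^tB\,ds$ is $O(1/R)$ after an integration by parts in time, because $B$ is bounded in $L^1$ and $\zeta$ is bounded.

On the left we write $\Lambda=\Psi-\psi$, integrate by parts and let $\delta\to0$, as in the proof of Proposition~\ref{p:virial}. This bounds the left side of \eqref{local} by
\[
\frac CR-\int\chi\psi_0\,(\eta-\eta^\tau)(0)\,dx+g\int_0^T\!\!\int\chi\,\eta\,(\eta-\eta^\tau)\,dxdt .
\]
Since $|\eta-\eta^\tau|\lesssim\tau^{1/2}$, the lemma follows.
\end{proof}

\subsection{Strong convergence}
We restore the index $n$, and we extend $u_n$ and $\phi_n$ by zero outside the fluid. By \eqref{Sbound} and integration in $y$,
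\begin{equation}\label{phibound}
\|\phi_n-\mathbf 1_{\Omega_{\eta_n}}\psi_{0,n}\|_{L^2([-2R,2R]^2)}\lesssim R .
\end{equation}
Along a subsequence, $\eta_n\to\eta$ locally uniformly, while $u_n\rightharpoonup u$ and $\phi_n\rightharpoonup\phi$ weakly in $L^2_{loc}([0,T]\times\R^2)$. Also $\psi_n\rightharpoonup\psi$ in $L^2_tH^{1/2}_{loc}$ and $v_n\rightharpoonup v=\partial_t\eta$ in $L^2_tH^{-1/2}_{loc}$.

The linear relations pass to the limit. Thus $u=\grad\phi$ in $\Omega_\eta$. The trace of $\phi$ is $\psi$, because $\psi_n=\phi_n(\cdot,-R)+\int_{-R}^{R}u_n\cdot e\,dy$. The identity \eqref{line1} follows from \eqref{neumann}, because $\varphi|_{y=\eta_n}\to\varphi|_{y=\eta}$ in $H^{1/2}$, uniformly in $t$. In particular $\phi$ is harmonic. Lower semicontinuity gives $\E(t)\le\E_0$.

Set $w_n=u_n-u$. We may assume that $|w_n|^2$ converges vaguely to a measure $\mu$ on $[0,T]\times\R^2$, which is finite by the energy bound. We claim that $\mu=0$. To see this we let $n\to\infty$ in each term of \eqref{local}. We denote by $\varepsilon(R)$ any quantity which is independent of $\tau$ and tends to $0$ as $R\to\infty$. Since $\mu$ is finite, the measure of $[0,T]\times\operatorname{supp}\grad\chi$ is such a quantity.

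\medskip
\noindent\textbf{a) The main term.}
By \eqref{neumann},
\[
\la\chi\psi_n,v_n\ra=\iint\chi|u_n|^2+\phi_nu_n\cdot\grad\chi ,
\]
and by \eqref{line1} the same identity holds for the limit. The functions $\mathbf 1_{\Omega_{\eta_n}}\psi_{0,n}$ converge strongly in $L^2_{loc}$, and $|\grad\chi|\lesssim1/R$. So \eqref{phibound} shows that $(\phi_n-\phi)w_n\cdot\grad\chi$ contributes at most $\varepsilon(R)$ in the limit. Moreover $v_n^\tau\to v^\tau$ locally uniformly. Hence
\[
\liminf_{n\to\infty}\int_0^T\la\chi\psi_n,v_n-v_n^\tau\ra\,dt\ge\int_0^T\la\chi\psi,v-v^\tau\ra\,dt+\int\chi\,d\mu-\varepsilon(R).
\]

\medskip
\noindent\textbf{b) The nonlinear term.}
We use the extension $X_n=\chi\,(y-\eta_n^\tau)$. It converges uniformly to $X=\chi\,(y-\eta^\tau)$, and
\[
|\grad X_n|\le\sqrt{1+\kappa^2}\,\chi+3R|\grad\chi| .
\]
We expand $Q(u_n,u_n)=Q(u,u)+2Q(u,w_n)+Q(w_n,w_n)$. The first term is fixed and integrable, so its pairing with $\grad X_n$ converges. The last one contributes at most $(1-c_\kappa)\int\chi\,d\mu+\varepsilon(R)$ in the limit.

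The middle term contributes nothing. Indeed, by density we may replace $u$ in it by a smooth field $\tilde u$ with compact support in $\{y<\eta(t,x)\}$. For large $n$, $w_n$ is harmonic near this support, so its spatial derivatives are uniformly bounded there. An integration by parts shows that the integral of $Q(\tilde u,w_n)\cdot\grad(X_n-X)$ tends to zero. The integral of $Q(\tilde u,w_n)\cdot\grad X$ tends to zero by weak convergence.

\medskip
Inserting a) and b) in \eqref{local}, we obtain
\[
c_\kappa\int\chi\,d\mu\le\varepsilon(R)+C_R\tau^{1/2}-\int_0^T\la\chi\psi,v-v^\tau\ra\,dt+\int_0^T\!\!\iint Q(u,u)\cdot\grad X\,dydxdt .
\]
By the proof of Lemma~\ref{l:N}a), we may replace $X$ by $\chi\,(\eta-\eta^\tau)$ in the last integral. As $\tau\to0$ this function tends to zero uniformly with bounded gradient, and $v^\tau\to v$ in $L^2_tH^{-1/2}_{loc}$. So the last three terms tend to zero. Letting then $R\to\infty$, we conclude that $\mu=0$. Thus $u_n\to u$ strongly in $L^2_{loc}$.

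\subsection{End of the proof of Theorem~\ref{t:line}}
Expanding $\phi_n$ in Fourier series below the surface, the energy bound gives $|u_n|\lesssim1/|y|$ at large depth, uniformly in $n$. Together with the strong local convergence, this shows that $B_n\to B$ in $L^1_{loc}([0,T]\times\R)$. By \eqref{Sbound} we may assume that $S_n\rightharpoonup S$ in $L^2_tH^1_{loc}$. Then $\Sigma_n$ converges weakly in $L^1_{loc}$ to $\Sigma=\int_0^tB\,ds+S$. The equation \eqref{line2} and the bound $\|\Sigma(t)\|_{L^1}\le Ct$ pass to the limit.

Finally, $\Sigma_n\partial_x\eta_n\to\Sigma\,\eta_x$ in the sense of distributions. For the term $\int_0^tB_n\,ds$ this follows from its strong convergence. For $S_n$ it follows from an integration by parts in $x$ and the locally uniform convergence of $\eta_n$. Passing to the limit in $\pm\kappa\Sigma_n\le\Sigma_n\partial_x\eta_n$, we obtain $\kappa|\Sigma|\le\Sigma\,\eta_x$. Since $|\eta_x|\le\kappa$, this is \eqref{line3}. \qed

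\end{document}
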